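# Pure Currency and Money Creation: Where Wallace's Conjecture Fails and Where It Holds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wallace (2014) conjectured that, whenever the distribution of money matters for trade in a pure-currency economy, some transfer financed by money creation raises ex ante welfare. I show that the conjecture is false. With an indivisible good, private production costs and impatient agents, a fixed money stock misses the first best, yet no transfer scheme or other mechanism does better at any date. This happens on an open set of economies. I also prove the conjectured improvement for Bewley economies with a divisible good and smooth utility, without any genericity assumption. There, a small inflation that pays interest on the largest balances beats every stationary equilibrium with a fixed stock. With independent shocks and finitely many initial holdings, more general transfers also beat the non-stationary equilibria.

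## 1 Introduction

When money is the only durable object and individual histories are private, people cannot be taxed. The issuer of money can only create more of it and hand it out. Lump-sum transfers insure people who have run out of money, but lower the return on earning it. Transfers that favor large balances do the opposite. Is it ever best to do neither?

Wallace (2014) conjectured that it is not. He considers pure-currency economies "in which a nondegenerate distribution of money, part of the state of the economy, affects trades and real outcomes, and in which trades affect the state at the next date." For these economies, "the conjecture is that there are transfer schemes financed by money creation that improve ex ante representative-agent welfare relative to what can be achieved holding the stock of money fixed." Such schemes have been found in particular models. To my knowledge, there is neither a general proof nor a counterexample.

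My framing follows Canidio (2023), who studies auctions settled in tokens and treats the token's monetary policy as part of the mechanism. Two of his observations have parallels here. First, revenue equivalence pins down the present value of the issuer's revenues, whatever the monetary policy. Second, a policy that favors saved tokens over other tokens creates a speculative demand, which brings resources forward in time. The first resembles my bound on what any policy can achieve, and the second my beneficial policy.

The main result is a counterexample. Agents alternate between producing and consuming an indivisible good, and production costs are private. With a fixed money stock, many consumers have no money while producers who could profitably serve them stay idle. This is the situation in which money creation is expected to help. Nevertheless, if agents are sufficiently impatient, no mechanism raises consumption or surplus at any date, even with perfect records. The counterexample therefore does not depend on the admissible transfers, the trading protocol, the choice of the initial distribution, or stationarity.

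I then turn to the standard Bewley economy, with a divisible good, smooth utility and Markov shocks. Here one policy always improves on the steady state: dilute all balances slightly, and use the proceeds to pay interest on balances above a threshold close to the top of the distribution. The extra saving is proportional to the number of agents above the threshold. The cost is proportional to that number times their distance from the threshold, and so can be made negligible in comparison. This regressive policy works however strong the demand for insurance is. An extension covers non-stationary equilibria.

### Literature review

The economies studied here descend from Lucas (1980), Townsend (1980) and Bewley (1983). Indivisible goods are familiar from Kiyotaki and Wright (1993). Levine (1991), Kehoe, Levine, and Woodford (1992), Green and Zhou (2005), Molico (2006) and Deviatov (2006) give models in which expansionary transfers raise welfare. Andolfatto (2010) studies interest on money without coercive taxation. Kocherlakota (2003) shows the benefit of offering a higher return to agents with a low need for liquidity.

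Two papers are closest. Rocheteau, Weill, and Wong (2018) study money-financed transfers in a tractable model with heterogeneous holdings. They find that lump-sum transfers help when productivity is low, and that regressive ones do better when it is high. My positive results hold throughout a nonparametric class of economies. Green and Zhou (2005) show that monetary spot trade is nearly efficient for very patient agents. In my counterexample it is exactly optimal among all mechanisms while far from the first best.

Several tools are borrowed. The comparison with perfect records follows Kocherlakota (1998). Pricing the resource constraints and treating one agent at a time follows Atkeson and Lucas (1992). The envelope formula is that of Myerson (1981) and Milgrom and Segal (2002). That incentives are cheap to improve at the top of a bounded distribution is known from optimal taxation and nonlinear pricing (Sadka, 1976; Willig, 1978).

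## 2 The model

Time is $t=0,1,\dots$. There is a continuum of agents with discount factor $\beta\in(0,1)$, one perishable good, and divisible fiat money. Shocks are private and idiosyncratic, so population averages equal expectations. A unit of money buys $p_t$ goods. Each period unfolds as follows:

- An agent enters with money worth $m\ge0$ goods and observes her shock $\theta$.
- She trades in a competitive market and leaves with money worth $s\ge 0$ goods.
- The issuer gives $\tau_t(x)$ new units of money to an agent who shows $x$ units.

The function $\tau_t$ is nonnegative because agents cannot be taxed, and nondecreasing because they can hide money. The stock is *fixed* if $\tau_t\equiv0$ for all $t$. Wallace singles out the family
$$\tau_t(x)=\max\{0,\;a_t+b_tx\},\qquad b_t\ge 0. \tag{1}$$
In an *equilibrium*, agents optimize and $\mathbb E[s_t]=\mathbb E[m_t]$ at every date. Indifferent agents may randomize. *Welfare* is expected discounted utility before initial holdings and shocks are assigned.

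It is convenient to choose the policy in real terms. Let $g_t(s)$ be next period's real balance for an agent who saves $s$. Suppose that $g_t(s)-\rho_ts$ is nonnegative and nondecreasing for some $\rho_t>0$, and that optimal plans under $(g_t)$ satisfy $\mathbb E[s_t]=\mathbb E[m_t]$. Then these plans form an equilibrium, with
$$p_{t+1}=\rho_tp_t,\qquad \tau_t(x)=g_t(p_tx)/p_{t+1}-x. \tag{2}$$

I consider two specifications.

**Indivisible good.** There are two groups of mass one. One produces at even dates and consumes at odd dates, and the other does the reverse. A consumer obtains $q\in\{0,1\}$ units and utility $q$. A producer supplies $y\in\{0,1\}$ units at utility cost $\theta y$. Costs are i.i.d. With probability $\varphi>0$ the cost is infinite, meaning that the agent cannot produce. The distribution function $F$ is continuous on $[0,\infty)$ and twice continuously differentiable near zero, with $F(0)=0$ and $F'(0)>0$.

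**Divisible good.** There is a unit mass of agents. The shock follows a Markov chain on a finite set, with positive transition probabilities, started from its invariant law. An agent has endowment $e(\theta)>0$, consumes $c=m+e(\theta)-s\geq 0$, and obtains $u(c,\theta)$. For $c>0$, utility is twice continuously differentiable, with $u'>0>u''$, $u'(0+,\theta)=\infty$ and $u'(\infty,\theta)=0$. At $c=0$ it equals its limit, possibly $-\infty$. So that money can be valued, I assume that some agent wants to save in autarky:
$$u'(e(\theta),\theta)<\beta\,\mathbb E\big[u'(e(\theta'),\theta')\mid\theta\big]\quad\text{for some }\theta. \tag{3}$$

Throughout, $x^+=\max\{x,0\}$ and $x^-=\max\{-x,0\}$. All proofs are in the appendix.

## 3 Equilibrium

### 3.1 Economy with an indivisible good

Let $Y_t$ and $Q_t$ be aggregate production and consumption, and let $n\equiv F(\beta)$.

**Lemma 1.** *Suppose that the stock is fixed and is initially shared equally among a fraction $n$ of the consumers. There is an equilibrium with a constant price in which a producer sells if and only if $\theta\le\beta$, and spends her earnings in the next period. In every period $Q_t=Y_t=n$, and the surplus is*
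$$S^*\equiv\mathbb E\big[(1-\theta)\mathbf 1\{\theta\le\beta\}\big].$$

This economy satisfies the hypotheses of the conjecture. The distribution of money is nondegenerate, also among consumers, and it determines who can buy. It affects aggregate outcomes: if the same stock is initially held by a fraction $n'<n$ of the consumers, then $Q_0\le n'$ in every equilibrium. Trades affect the next state: in that case at most $n'$ producers earn money, so with a fixed stock $Q_1\le n'$ as well.

Moreover, the first best calls for production whenever $\theta\le1$. Producers with costs between $\beta$ and $1$ are inefficiently idle, and consumers without money go unserved.

To see whether anything can be done, I give the designer much more than transfers. An allocation may depend on the entire history and on lotteries. Call it *incentive feasible* if:

1. $Q_t\le Y_t$ for all $t$, and agents with infinite cost do not produce;
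2. no agent ever gains by behaving as though some of her finite costs had taken other values, including infinity.

Costs are private, so every equilibrium of every transfer scheme is incentive feasible, from any initial distribution. The same is true under any other trading protocol, with or without records.

The next lemma bounds the present value of the net resources that can be collected from one agent. Like revenue equivalence, it holds regardless of monetary policy. The present value uses an accounting discount factor $\delta\equiv2/5$, not the agents' own.

**Lemma 2.** *There is $\bar\beta>0$ such that, if $\beta\le\bar\beta$, then in every incentive-feasible allocation an agent who is a producer at date $t$ satisfies*
$$\mathbb E\sum_{k=0}^\infty\delta^{2k}\big(y_{t+2k}-\delta\,q_{t+2k+1}\big)\le\frac{n}{1+\delta}.$$

The equilibrium of Lemma 1 attains this bound. Today's consumption can exceed $n$ only if the present value collected from the two groups does, which gives the main result.

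**Proposition 1 (A fixed stock is optimal).** *If $\beta\le\bar\beta$, then at every date, every incentive-feasible allocation has consumption at most $n$ and surplus at most $S^*$.*

Take $\bar\beta$ small enough that $F(\bar\beta)<F(1)$.

**Corollary 1.** *Wallace's conjecture is false. For every $F$ as above and every $\beta\le\bar\beta$, the economy satisfies its hypotheses and the first best is unattainable, but no transfer scheme raises welfare above that of Lemma 1.*

Intuitively, a sale can be rewarded with at most one unit in the next period. Any further reward or punishment comes later, and the seller discounts it heavily. But later rewards absorb goods, and later punishments reduce output. Either way, less is available to pay the sellers of the preceding period, who then produce less, and so on backward. When $\beta$ is small, this chain undoes more than the original incentive creates.

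The result is not a knife edge. The bound $\bar\beta$ can be chosen uniformly as $\varphi$ varies slightly and $F$ varies slightly in the $C^2$ norm near zero. For a concrete case, let $\varphi=1/2$ and let finite costs be uniform on $[0,1]$. Then $\bar\beta=1/10$ works. At $\beta=1/10$, first-best consumption is $1/2$, and no mechanism delivers more than $1/20$. Note that $\beta$ discounts the interval between a sale and the next chance to buy. Any positive rate of time preference qualifies if that interval is long enough.

### 3.2 Economy with a divisible good

An equilibrium is *stationary* if $g_t$ and the distribution of $(m,\theta,s)$ are constant over time. With a fixed stock and valued money, stationarity implies $g(s)=s$. Let $\sigma(m,\theta)$ be optimal saving in this case.

**Lemma 3.** *With a fixed stock, there is exactly one stationary equilibrium with valued money. Savings have mean $M>0$, and their support has a finite upper end $\bar s$. Welfare $W_0$ is at least that of autarky.*

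Now choose $\eta>0$ and $0\le\pi\le r$, and let
$$g(s)=(1-\pi)s+r\,(s-\hat s)^+,\qquad \hat s\equiv\bar s-\eta. \tag{4}$$
In the language of tokens, a fraction $\pi$ of all balances is burned, and balances above $\hat s$ earn a staking reward $r$. No taxation is needed, because inflation does the burning. By (2), with $\rho_t=1-\pi$, this is the scheme (1) with $b_t=r/(1-\pi)$ and $a_t=-b_t\hat s/p_t$.

The kink in (4) makes the agent's problem non-concave. The next lemma nevertheless bounds every optimal choice.

**Lemma 4.** *There are constants $C,\kappa,\eta_0>0$, depending only on the economy, with the following property. Fix $\eta\in(0,\eta_0]$ and let $I\equiv[0,\bar s+\eta]$. For all sufficiently small $r$ and all $\pi\in[0,r]$, every optimal choice $s$ at a balance $m\in I$ satisfies $s\in I$, $g(s)\in I$ and*
$$s\ \ge\ \sigma(m,\theta)-C\pi+\kappa r\,\mathbf 1\{s>\hat s\}.$$

Thus the reward raises saving by an amount of order at least $r\Pr(s>\hat s)$, and inflation lowers it by an amount of order at most $\pi$. Market clearing links the two:
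$$\pi\,\mathbb E[s]=r\,\mathbb E[(s-\hat s)^+]\le 2\eta\,r\Pr(s>\hat s). \tag{5}$$
When $\eta$ is small, the first effect dominates.

**Proposition 2 (Interest on the largest balances).** *For every $K>0$ there is $\eta>0$ with the following property. For every sufficiently small $r>0$, there are $\pi\in(0,r]$ and a stationary equilibrium under (4) whose welfare is at least $W_0+K\pi$.*

Hence, in every economy of this class, a scheme of the form (1) strictly beats all stationary equilibria with a fixed stock.

### 3.3 Discussion: why the two economies differ

With a fixed stock, money earns a gross return of one, which is below $1/\beta$. If the good is divisible and utility is smooth, savers respond to a slightly better return. Their extra demand raises the value of money and so frees goods for others. They play the role of the speculators in Canidio (2023). With an indivisible good, the richest agents already sell all they can and have no use for a second unit tomorrow, so this margin is closed.

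Proposition 2 evaluates each stationary equilibrium at its own invariant distribution. Real balances, unlike capital, take no resources to build, so the comparison hides no initial sacrifice of goods. It does, however, leave out non-stationary equilibria with a fixed stock. I turn to these next.

## 4 Extension: non-stationary equilibria

Keep the divisible good, take the initial distribution of money as given, and allow any nonnegative and nondecreasing transfers.

**Proposition 3.** *Suppose that shocks are i.i.d. and that initial holdings take finitely many values, for example because they are equal. Consider any equilibrium with a fixed stock in which $p_t>0$ for all $t$ and savings are nondegenerate at some date $T\ge1$. Then there is an equilibrium with strictly higher welfare that starts from the same holdings and uses transfers only at dates $0,\dots,T$.*

The nondegeneracy requirement is weak: if it fails, nobody trades from date 2 onward. The policy again makes the largest savers hold more money. Because the transfers can now be step functions, they also restore every agent's original real balance at date $T+1$. The rest of the equilibrium is then unchanged.

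## 5 Conclusions

A distribution of money that matters for trade is not enough to make money creation useful. With an indivisible good, a fixed stock can be optimal among all mechanisms on an open set of economies, so Wallace's conjecture fails as stated. In smooth Bewley economies the conjectured improvement exists, and it can be obtained by rewarding the largest savers.

The positive results have two limits. They assume price-taking, so they do not cover pairwise bargaining over a divisible good. Also, Proposition 3 uses transfers outside the family (1). I do not know whether that family always suffices against non-stationary equilibria of smooth economies.

## Appendix A: Mathematical derivations

### Proof of Lemma 1

Set the price so that each initial holder has $m_0=1$. An agent cannot produce and consume at the same date, so any feasible plan satisfies $\sum_{k\le t}q_k\le m_0+\sum_{k\le t-1}y_k$ for all $t$. Multiplying by $(1-\beta)\beta^t$ and summing gives
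$$\sum_t\beta^tq_t\le m_0+\sum_t\beta^{t+1}y_t.$$
Expected utility is therefore at most $m_0+\sum_t\beta^t\,\mathbb E[(\beta-\theta)^+]$, where the sum runs over the agent's production dates. The proposed plan attains this bound. In each period there are $n$ sellers and $n$ buyers, so the market clears. ∎

### Proof of Lemma 2

**Step 1: choice of $\bar\beta$.** Rescale costs as $z=\theta/\beta$. Their distribution function is $G(v)=F(\beta v)$, and $G(1)=n$. Set
$$\mu=\tfrac16,\qquad L=\max\{2,1/\varphi\},\qquad \bar U=\int_0^1G(z)\,dz.$$
For $\lambda\in\{-\mu,\mu\}$, define
$$\psi(v)=(1-\delta v)G(v)+\lambda\int_0^vG(z)\,dz,\qquad\Lambda=\psi'(1).$$
As $\beta\to0$, $G(v)/(\beta F'(0))\to v$ in $C^2[0,5]$. Hence $\psi(v)/(\beta F'(0))\to v-\gamma v^2$ in $C^2[0,5]$, where $\gamma=\delta-\lambda/2\in\{19/60,\,29/60\}$. In units of $\beta F'(0)$,
$$\Lambda\to1-2\gamma\in\{\tfrac{11}{30},\tfrac1{30}\},\qquad \psi(1)-\Lambda\to \gamma,\qquad G(\tfrac14)\to\tfrac14 .$$
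So there is $\bar\beta>0$ such that, for $\beta\le\bar\beta$ and both values of $\lambda$:

- (a) $\psi$ is concave on $[0,5]$;
- (b) $0\le\Lambda\le2G(1/4)$ and $0\le\delta-\lambda+\Lambda\le1$;
- (c) $G(1/4)\le\psi(1)-\Lambda$;
- (d) $\delta^2\mu/\beta^2-\delta\ge L$.

The convergence is locally uniform in $F$, which gives the robustness claimed in the text. In the uniform example with $\beta\le1/10$, we have $G(v)=\beta v/2$ on $[0,5]$, so the limits are exact and (a)–(c) hold. Also $L=2$ and $\delta^2\mu/\beta^2-\delta\ge 8/3-2/5>2$.

These conditions imply
$$\psi(v)-\Lambda v\,\mathbf 1\{v\ge\tfrac14\}\le\psi(1)-\Lambda\quad\text{for all }v\ge0, \tag{6}$$
with a nonnegative right side by (c). On $[1/4,5]$, (6) is the tangent inequality given by (a). Elsewhere, use $\psi(v)\le(1-\frac7{30}v)G(v)$. For $v>5$ this is nonpositive. For $v<1/4$ it is at most $G(1/4)$, and (c) applies.

**Step 2: a one-period inequality.** Let $X:[0,\infty]\to[0,1]$ with $X(\infty)=0$, and let $P$ be a bounded function on $[0,\infty]$. Suppose that each finite $z$ maximizes $P(\tilde z)-zX(\tilde z)$ over $\tilde z\in[0,\infty]$ at $\tilde z=z$. Let $d(P)$ be the distance from $P$ to $[0,1]$, and set $\infty\cdot0=0$. I claim that, for both values of $\lambda$,
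$$\mathbb E[X-\delta P]+\lambda\,\mathbb E[P-zX]-L\,\mathbb E[d(P)]\le(1-\delta)n+\lambda\bar U. \tag{7}$$

Write $P_\infty=P(\infty)$. The incentive constraints imply that $X$ is nonincreasing and that $zX(z)\le P(z)-P_\infty$, so $X(z)\to0$ as $z\to\infty$. By the envelope formula,
$$P(z)-zX(z)=P_0+\int_z^\infty X(v)\,dv$$
for a constant $P_0\ge P_\infty$. Therefore there is a measure $\nu$ on $[0,\infty)$, of mass at most one, such that for all but countably many finite $z$,
$$X(z)=\nu([z,\infty)),\qquad P(z)=P_0+\int_{[z,\infty)}v\,d\nu(v).$$
The exceptional values have probability zero because $G$ is continuous. By Fubini's theorem, and since $\lambda<\delta$, the first two terms of (7) equal
$$\int\psi\,d\nu-(\delta-\lambda)\big[(1-\varphi)P_0+\varphi P_\infty\big]\ \le\ \int\psi\,d\nu-(\delta-\lambda)P_\infty. \tag{8}$$
Let $\Pi=\int_{[1/4,\infty)}v\,d\nu$. Almost every $z\le1/4$ has $P(z)\ge P_\infty+\Pi$. Using these types, the infinite type and (b),
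$$
\begin{aligned}
L\,\mathbb E[d(P)]&\ge L\,G(\tfrac14)(P_\infty+\Pi-1)^++L\varphi\,(-P_\infty)^+\\
&\ge\Lambda(P_\infty+\Pi-1)-(\delta-\lambda+\Lambda)P_\infty\\
&=\Lambda(\Pi-1)-(\delta-\lambda)P_\infty .
\end{aligned}
$$
Subtract this from (8). The left side of (7) is at most $\int\psi\,d\nu-\Lambda\Pi+\Lambda$. By (6), this is at most $\psi(1)=(1-\delta)n+\lambda\bar U$, which proves (7).

**Step 3: recursion.** Consider a producer at date $t$, just before she learns her cost. Conditional on her information, let $w$ be her expected continuation utility, and let $J$ be the expected value of the sum in the lemma. Both are uniformly bounded. In particular, $0\le w\le\beta/(1-\beta^2)$, because she can always behave as if unable to produce. Define
$$\omega=\frac w\beta-\frac{\bar U}{1-\beta^2},\qquad j=J-\frac n{1+\delta},$$
and let $\omega',j'$ be the same quantities at date $t+2$. Writing $y=y_t$ and $q=q_{t+1}$, and conditioning on her information at $t$,
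$$\omega=\mathbb E[q+\beta^2\omega'-zy]-\bar U,\qquad j=\mathbb E[y-\delta q+\delta^2j']-(1-\delta)n. \tag{9}$$

Set $X(z)=\mathbb E[y\mid z]$ and $P(z)=\mathbb E[q+\beta^2\omega'\mid z]$. Future costs are independent of the current one. A type $z$ who behaves from now on as if she had drawn $\tilde z$ thus obtains $\beta[P(\tilde z)-zX(\tilde z)]$ plus a constant. So $(X,P)$ satisfies the hypothesis of Step 2. (If the constraints hold only for almost every cost, let each remaining finite type choose its best pair from the closure of the menu. No expectation changes.)

Let $\varepsilon<\infty$ be the essential supremum of $j+\mu|\omega|$ over all production dates and histories. Then $j'\le\varepsilon-\mu|\omega'|$, and (d) gives
$$-\delta q+\delta^2j'\le-\delta(q+\beta^2\omega')-L\beta^2|\omega'|+\delta^2\varepsilon .$$
Since $\mathbb E[q\mid z]\in[0,1]$, we have $\mathbb E[\beta^2|\omega'|\mid z]\ge d(P(z))$. Substituting into (9),
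$$j\le\mathbb E[X-\delta P]-L\,\mathbb E[d(P)]-(1-\delta)n+\delta^2\varepsilon,\qquad \omega=\mathbb E[P-zX]-\bar U.$$
By (7), $j+\lambda\omega\le\delta^2\varepsilon$ for both $\lambda=\mu$ and $\lambda=-\mu$. Hence $\varepsilon\le\delta^2\varepsilon$, so $\varepsilon\le0$ and $j\le0$ almost surely. Taking expectations proves the lemma. ∎

### Proof of Proposition 1

Apply Lemma 2 to the producers of date $t$ and, with weight $\delta$, to those of date $t+1$. Adding the two inequalities gives
$$Q_t+\sum_{k=0}^\infty\delta^k(Y_{t+k}-Q_{t+k})\le n.$$
Every term in the sum is nonnegative, so $Q_t\le n$. Using $Q_t\le Y_t$ once more, the surplus at date $t$ satisfies
$$Q_t-\mathbb E[\theta y_t]\le(1-\beta)Q_t+\mathbb E[(\beta-\theta)y_t]\le(1-\beta)n+\mathbb E[(\beta-\theta)^+]=S^*.\qquad∎$$

### Proof of Lemma 3

Let $V$ be the value function when $g(s)=s$. I use the following standard properties of the concave savings problem (Schechtman and Escudero, 1977; Stokey and Lucas, 1989).

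- Optimal saving $\sigma(m,\theta)$ and consumption $c(m,\theta)>0$ are unique and continuous.
- $V$ is strictly concave in $m$, with derivative $h(m,\theta)\equiv u'(c(m,\theta),\theta)$.
- Saving is nondecreasing and consumption is strictly increasing in $m$, so both are 1-Lipschitz.
- The Euler condition holds:
$$h(m,\theta)\ge\beta\,\mathbb E[h(\sigma(m,\theta),\theta')\mid\theta],\quad\text{with equality if }\sigma(m,\theta)>0. \tag{10}$$

**The upper end.** For each $\epsilon>0$ there is $A_\epsilon$ with $u\le A_\epsilon+\epsilon c$. Consumption at date $t$ is at most $m+(t+1)\max e$. Hence $V(m,\theta)/m\to0$ as $m\to\infty$. By concavity $h\to0$, so $c(m,\theta)\to\infty$.

Let $\bar\sigma(m)=\max_\theta\sigma(m,\theta)$. The function $m-\bar\sigma(m)=\min_\theta[c(m,\theta)-e(\theta)]$ is continuous, strictly increasing and eventually positive. It is negative at zero, since otherwise (10) would contradict (3). Let $\bar s>0$ be its unique root. From any starting point, the iterates of $\bar\sigma$ converge monotonically to $\bar s$. Thus $[0,\bar s+\eta]$ is invariant for each $\eta\geq 0$, and savings lie in $[0,\bar s]$ under any invariant distribution.

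**Constants.** Let $c_-=\frac12\min_\theta c(0,\theta)$ and $c_+=\bar s+1+\max e$. Choose positive constants such that, on $[c_-,c_+]$ and for all $\theta$,
$$h_-\le u'\le h_+,\qquad \ell_-\le-u''\le \ell_+ .$$
On $[0,\bar s+1]$, the function $h(\cdot,\theta)$ lies in $[h_-,h_+]$ and is $\ell_+$-Lipschitz.

**Running out of money.** Start from the balance $\bar s+1$ and any fixed shock. As long as saving is positive, (10) provides a next shock at which $h$ is larger by a factor of at least $1/\beta$. Since $h$ stays in $[h_-,h_+]$, saving reaches zero along some finite sequence of shocks. Let $N$ be its length. By monotonicity, the same sequence takes every balance in $[0,\bar s+1]$ to zero saving. Given any past, it occurs in the next $N$ periods with probability at least some $\zeta>0$.

Two agents with the same shocks and balances in $[0,\bar s+1]$ hold the same balance once this sequence has occurred. An invariant distribution exists by continuity and compactness. This coupling shows that it is unique, and that the law of the process converges to it in total variation from any initial balances in $[0,\bar s+1]$. Invariance gives $\mathbb E[m]=\mathbb E[s]$, so it is an equilibrium.

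For each $k$, a suitable sequence of $k$ shocks leads from any balance to saving of at least $\bar\sigma^k(0)$, and $\bar\sigma^k(0)\to\bar s$. So $\bar s$ is the upper end of the support, and $M>0$. Finally, consuming the endowment is always feasible, so $W_0$ is at least the welfare of autarky. ∎

### Proof of Lemma 4

Let $\eta_0=\min\{1,\ \bar s/2,\ h_-/(8\ell_+)\}$ and $\hat\beta=(1+\beta)/2$. Consider only $r\le1/2$ with $\beta(1+r)\le\hat\beta$.

**Step 1: choices stay in $I$.** Treat $(\pi,r)$ as a constant part of the state. For $A$ large, the Bellman operator is a contraction on the continuous functions with finite norm $\sup|f|/(A+m)$. Hence the value function $V_g$ is jointly continuous in $(m,\pi,r)$, and the set of optimal choices has a closed graph.

At $r=0$ the only optimal choice is $\sigma$. So as $r\to0$, all optimal choices converge to $\sigma$, uniformly over $m\in I$, $\theta$ and $\pi\in[0,r]$. On $I$ we have $\sigma\le\bar\sigma(\bar s+\eta)<\bar s+\eta$. For small $r$, every optimal choice at $m\in I$ therefore has $s\in I$, $g(s)\in I$ and consumption in $[c_-,c_+]$.

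**Step 2: marginal utility.** Let $\varepsilon$ be the supremum of $[h(m,\theta)-u'(c,\theta)]^+$ over $m\in I$, all $\theta$, and all consumption levels $c$ that are optimal under $g$ at $(m,\theta)$. Fix an optimal $(c,s)$ at $(m,\theta)$, and write
$$\chi=\mathbf 1\{s>\hat s\},\qquad \sigma=\sigma(m,\theta),\qquad H(x)=\beta\,\mathbb E[h(x,\theta')\mid\theta].$$
The agent could save slightly more and consume the proceeds next period. The right derivative of $g$ at $s$ is at least $1-\pi+r\chi$, so
$$u'(c,\theta)\ge\beta(1-\pi+r\chi)\,\mathbb E[u'(c',\theta')\mid\theta],$$
where $c'$ is optimal consumption next period. Since $g(s)\le s+2\eta r\chi$,
$$u'(c',\theta')\ge h(g(s),\theta')-\varepsilon\ge h(s,\theta')-2\ell_+\eta r\chi-\varepsilon .$$
Combine the two, using $\beta h_-\le H\le h_+$ and $4\ell_+\eta\le h_-/2$:
$$u'(c,\theta)\ge H(s)-\pi h_+-\hat\beta\varepsilon+\tfrac12\beta h_-r\chi. \tag{11}$$
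If $u'(c,\theta)<h(m,\theta)$, then $s<\sigma$. In that case $\sigma>0$, and (10) gives $h(m,\theta)=H(\sigma)\le H(s)$. So (11) implies $\varepsilon\le\pi h_++\hat\beta\varepsilon$. With $C_0=h_+/(1-\hat\beta)$, it follows that
$$\pi h_++\hat\beta\varepsilon\le C_0\pi .$$

**Step 3: saving.** Let $\Delta=s-\sigma$, $C=C_0/\ell_-$ and $\kappa=\beta h_-/(4\ell_+)$. If $\sigma>0$, then $h(m,\theta)=H(\sigma)$, and (11) gives
$$[u'(c,\theta)-h(m,\theta)]+[H(\sigma)-H(s)]\ge-C_0\pi+\tfrac12\beta h_-r\chi .$$
The left side is at most $2\ell_+\Delta$ when $\Delta\ge0$, and at most $\ell_-\Delta$ when $\Delta<0$. In both cases $\Delta\ge-C\pi+\kappa r\chi$. If instead $\sigma=0$, then $\Delta=s\ge\hat s\chi\ge\kappa r\chi$ for small $r$. ∎

### Proof of Proposition 2

Fix $\eta\le\eta_0$, and take $r>0$ small enough for Lemma 4. The constants $C_1,C_2,C_3$ below do not depend on $\eta$, $r$ or $\pi$.

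**Step 1: existence.** For $\pi\in[0,r]$, let $\mathcal N(\pi)$ be the set of distributions of $(m,\theta,s)$, with $m,s\in I$, under which $s$ is almost surely optimal and $(g(s),\theta')$ has the same law as $(m,\theta)$.

This set is convex. Its graph is weakly compact, because optimal choices have a closed graph and $g$ is continuous in $(s,\pi)$. It is nonempty: start in $I$, always take the largest optimal choice, and take a weak limit of the time averages of the resulting laws.

Consider the surplus $\pi\,\mathbb E[s]-r\,\mathbb E[(s-\hat s)^+]$. The values of $\pi$ at which it is nonpositive for some element of $\mathcal N(\pi)$ form a closed set containing $0$. The values at which it is nonnegative for some element form a closed set containing $r$. These sets cover $[0,r]$, so they intersect. At a common point, convexity gives a distribution with zero surplus. Under it $\mathbb E[m]=\mathbb E[g(s)]=\mathbb E[s]$. This is a stationary equilibrium, and it satisfies (5).

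**Step 2: comparing balances.** Let $(m_t,\theta_t,s_t)$ be the stationary process of an agent in this equilibrium. Let $(m^0_t,s^0_t)$ describe an agent with the same initial balance and shocks who follows $\sigma$ under a fixed stock. Put $D_t=s_t-s^0_t$ and $D_{-1}=0$.

We have $m_t-m^0_t\ge D_{t-1}-\pi(\bar s+1)$. Since $\sigma$ is nondecreasing and 1-Lipschitz, Lemma 4 gives
$$D_t\ge-D_{t-1}^--C_1\pi+\kappa r\,\mathbf 1\{s_t>\hat s\},\qquad C_1=C+\bar s+1. \tag{12}$$
Thus $D_t^-$ grows by at most $C_1\pi$ per period. It equals zero whenever $s_t^0=0$. By the proof of Lemma 3, the expected time since this last happened (or since date $-1$) is at most $N\sum_{k\ge0}(1-\zeta)^k=N/\zeta$. Therefore
$$\mathbb E[D_t^-]\le\frac{N}{\zeta}C_1\pi,\qquad \mathbb E[D_t^+]\ge\mathbb E[D_t]\ge\kappa r\Pr(s>\hat s)-\Big(1+\frac N\zeta\Big)C_1\pi. \tag{13}$$

Letting $t\to\infty$ has two consequences. First, $\mathbb E[s]\ge M-NC_1\pi/\zeta\ge M/2$ for small $r$. Second, $\pi>0$. Indeed, if $\pi=0$, then $s_t\ge s^0_t$ almost surely, so $\Pr(s>\hat s)>0$ by Lemma 3. This contradicts the equality in (5).

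**Step 3: comparing welfare.** Under $g$, an agent with $m\in I$ can copy the fixed-stock savings plan. Her consumption then falls by at most $\pi(\bar s+1)$ per period, and stays above $c_-$ when $r$ is small. So on $I$,
$$V_g\ge V-\frac{h_+(\bar s+1)}{1-\beta}\,\pi .$$
Since $g(s)\ge s-\pi(\bar s+1)$, equilibrium welfare $W$ satisfies, for every $t$,
$$
\begin{aligned}
W=\mathbb E[V_g(g(s_t),\theta_{t+1})]&\ge\mathbb E[V(s_t,\theta_{t+1})]-C_2\pi\\
&\ge\mathbb E[V(s^0_t,\theta_{t+1})]+h_-\mathbb E[D_t^+]-h_+\mathbb E[D_t^-]-C_2\pi .
\end{aligned}
$$
The first term in the last line converges to $W_0$. By (13), and then by (5) with $\mathbb E[s]\ge M/2$,
$$W-W_0\ \ge\ \kappa h_-\,r\Pr(s>\hat s)-C_3\pi\ \ge\ \Big(\frac{\kappa h_-M}{4\eta}-C_3\Big)\pi .$$
For small $\eta$, the bracket exceeds $K$. ∎

### Proof of Proposition 3

Let $R_t=p_{t+1}/p_t$ in the given equilibrium, and let $V_t(m,\theta)$ be the value function at these returns. On $m>-e(\theta)$ it is concave and greater than $-\infty$. It is finite at equilibrium balances, because these have positive mass and aggregate consumption is bounded. It is therefore finite and locally Lipschitz on that interval, and it is strictly increasing.

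Optimal plans are unique by strict concavity. They have positive consumption because $u'(0+,\theta)=\infty$. There are finitely many histories up to $T$, so savings take finitely many values at each date $t\le T$.

**Step 1: a better allocation.** Because shocks are i.i.d., all agents value saving at date $T$ by the same concave function $B(s)=\beta\,\mathbb E[V_{T+1}(R_Ts,\theta')]$. Let $s^*$ be the largest saving at $T$, chosen by a mass $\alpha\in(0,1)$. Compare an agent who chooses $(c^*,s^*)$ after shock $\theta^*$ with one who chooses $(c,s)$, with $s<s^*$, after shock $\theta$. Optimality gives
$$u'(c^*,\theta^*)\le B'_-(s^*)<B'_+(s)\le u'(c,\theta). \tag{14}$$
The middle inequality is strict because averaging the two continuation plans shows that $B$ is not affine on $[s,s^*]$.

For $\epsilon>0$, define a *target plan* by two changes to the equilibrium. Everyone's real balance at the start of date $T$ rises by $\epsilon$, and the agents who saved $s^*$ save $s^*+\epsilon/\alpha$ instead. All other savings and balances, including those at the start of $T+1$, are unchanged. Markets still clear. The derivative of welfare at $\epsilon=0$ is
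$$\beta^T\big(\mathbb E[u'(c_T,\theta_T)]-\mathbb E[u'(c_T,\theta_T)\mid s_T=s^*]\big),$$
which is positive by (14).

**Step 2: the transfers.** Fix $t\le T$. Let $x_1<\dots<x_k$ be the target savings levels, and let $b_1<\dots<b_k$ be the corresponding target balances at $t+1$. With $x_{k+1}=\infty$, set
$$g_t(s)=\begin{cases}\epsilon s&\text{if }s<x_1,\\ b_i+\epsilon(s-x_i)&\text{if }x_i\le s<x_{i+1}.\end{cases}$$
For small $\epsilon$, the function $g_t(s)-\epsilon s$ is nonnegative and nondecreasing, so (2) applies with $\rho_t=\epsilon$. For $t>T$, set $g_t(s)=R_ts$, which requires no transfers.

**Step 3: the target plan is optimal.** An agent chooses savings at finitely many histories, with terminal value $V_{T+1}$. Each $g_t$ is upper semicontinuous, so an optimal plan exists. On bounded sets, $g_t(s)\le R_ts+O(\epsilon)$.

Take any limit of optimal plans as $\epsilon\to0$, recording consumption, savings and balances through the start of $T+1$. It satisfies $m_{t+1}\le R_ts_t$, so it is feasible in the original problem if money may be discarded. It attains at least the original value, because the target plan is feasible and its value converges to that value. By strict monotonicity and uniqueness, the limit is the original plan.

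Hence, for small $\epsilon$, every optimal plan has consumption and balances close to the original ones. At the relevant savings levels, different steps of $g_t$ yield balances that are bounded apart. So at each history the agent saves on the step that the target plan prescribes.

Within that step, lowering saving by $d>0$ raises current utility by at least a positive constant times $d$. It lowers the next balance by only $\epsilon d$. Absorbing this loss in next period's consumption, or in the terminal value, costs $O(\epsilon d)$. For small $\epsilon$, the agent therefore saves exactly the left endpoint of the step, which is the target plan. From $T+1$ onward the original real allocation continues. ∎
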